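\documentclass[a4paper,11pt]{article}

\usepackage{fullpage}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{natbib}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\DeclareMathOperator{\dist}{dist}

\title{\bf Consensus Splitting of Sets of Items\\ into Any Number of Parts}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
A consensus $k$-splitting divides a resource into $k$ parts on whose relative values $n$ agents agree.
For a set of items and additive utilities, $(k-1)n$ cuts suffice, and Goldberg et al.\ asked whether this remains true for monotonic utilities.
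We observe that it fails for all unequal ratios.
For equal ratios, the usual topological arguments require $k$ to be a prime power, and we show how to dispense with this requirement.
When shared items are shared over time, we prove for every $k$ and arbitrary utilities that all agents can be made exactly indifferent among the $k$ parts using $k(k-1)n$ hand-overs of single items, however many items there are.
For indivisible items and monotonic utilities, we prove that one can set aside $kn$ items and split the rest into $k$ parts so that any part, once it receives the items set aside, becomes a best part for every agent.
The proofs apply a Borsuk--Ulam theorem for a large prime, unrelated to $k$, to a space of closed walks through the partitions.
\end{abstract}

\section{Introduction}

Six families inherit an estate.
Can they divide it so that all of their members regard the six shares as equally good, while only a few of the items have to be shared?

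If utilities are additive, they can.
The necklace splitting theorem of \citet{Alon87} divides an interval into $k$ parts that $n$ agents find equal using $(k-1)n$ cuts.
\citet{GoldbergHoIg20} studied the version in which the resource is an unordered set of $m$ items.
They obtained the same number of cuts in polynomial time, for any prescribed ratios between the parts, and showed that it is optimal.
They closed by asking whether $(k-1)n$ cuts also suffice when utilities are only assumed to be monotonic.

Without additivity, the arithmetic of $k$ becomes an obstacle.
The topological proofs use the symmetry among the $k$ parts, and they work when $k$ is a prime power.
Alon reaches the other values of $k$ by splitting repeatedly: six parts arise by halving and then cutting each half in three.
This step needs additivity, since the thirds of two equally valuable halves need not be equally valuable.
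Nor can one treat six parts directly in the usual way, because the required theorem of Borsuk--Ulam type is false \citep{Ozaydin87}.
Is it nevertheless enough, for every $k$, to share a number of items that does not grow with $m$?

\subsection{Overview of Results}

A non-additive utility for sets of items does not by itself say what a fraction of an item is worth.
We adopt the reading that fits a house or a facility: an item is shared by handing it from one part to another at some moment, and a part is worth the time average of the utility of its contents.
Equivalently, we draw a lottery over partitions.
For additive utilities, minimizing hand-overs is the same problem as minimizing cuts, so $(k-1)n$ hand-overs may be necessary.
Section~\ref{sec:tours} defines the model and develops our tools.

In Section~\ref{sec:arbitrary}, we allow arbitrary utilities and any $k$.
We show that $k(k-1)n$ hand-overs suffice to make every agent exactly indifferent among the parts, and that $O(kn\log(1/\varepsilon))$ suffice for indifference up to an $\varepsilon$ fraction of her range of utilities.
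To our knowledge, no bound independent of $m$ has been published for two or more agents when $k$ is not a prime power.

In Section~\ref{sec:monotonic}, we consider guarantees that involve no averaging.
With $kn$ hand-overs, each agent has a utility level that is crossed by all $k$ parts.
For monotonic utilities, this gives a $k$-part version of the discrete consensus halving of \citet{GoldbergHoIg20} with $kn$ items set aside, where the known bound for prime powers is $(k-1)n$.
With fewer than $2(k-1)n$ hand-overs, every part is every agent's favorite at some moment.
Both numbers of hand-overs are optimal up to constant factors.

In Section~\ref{sec:ratios}, we answer the question of Goldberg et al.\ negatively for all unequal ratios: two agents with monotonic utilities can force a constant fraction of the items to be cut.
For equal ratios we fall short of a complete answer.
Our bounds exceed $(k-1)n$ for $k>2$, our exact result concerns time-sharing and not arbitrary utilities for fractional sets, and our proofs do not give efficient algorithms.

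The idea behind the positive results is to work with whole \emph{tours}, which are walks through the partitions that return to their starting point with the parts rotated by one place.
Each additional hand-over allowed in a tour makes the space of tours one degree more connected.
Moreover, shifting time is a symmetry of this space, and it can be given any prime order we like.
We can therefore impose about one equation per hand-over.
The equations are chosen so that every short stretch of the tour is fair, and some short stretch contains few hand-overs.

\subsection{Related Work}

Consensus divisions of an interval for continuous non-additive utilities were obtained by \citet{SimmonsSu03} for $k=2$ and by \citet{FilosratsikasHoSo21} for prime $k$.
The methods of \citet{JojicPaZi21} cover prime powers.
If we let each item occupy a segment that represents its timeline, these theorems give $(k-1)n$ hand-overs in our model.
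For a single agent, \citet{AvvakumovKa23} handle every $k$.

The closest recent work rounds such divisions in order to treat indivisible items.
\citet{HollenderMaMe25} and \citet{DuprelatourFu25} bound the discrepancy of non-additive functions for prime and prime-power $k$, respectively; see also \citet{DuprelatourIg26}.
The restriction on $k$ reflects the existence of certain equivariant maps \citep{Ozaydin87}, which persist on arbitrarily large configuration spaces \citep{BasuGh15}.
Our results do not conflict with these maps, because our data are attached only to whole partitions.

Several of our ingredients have precedents.
\citet{FrickSo20} proposed replacing $\Z_k$ by a group of large prime order that rotates a circular arrangement, in the context of the topological Tverberg problem.
Spaces of closed walks were used in graph coloring by \citet{Schultz09}.
The step functions in Lemma~\ref{lem:connected} form a standard model of a contractible free $\Z_k$-space, and Lemma~\ref{lem:markov} is a classical comparison argument from the Markov moment problem \citep{KreinNu77}.
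We prove both lemmas.
Beyond basic facts about CW complexes, the only external result we need is Dold's theorem.

\section{Schedules and Tours}
\label{sec:tours}

Let $N=\{1,\dots,n\}$ be the agents and $M=\{1,\dots,m\}$ the items, where $m\ge1$.
Agent $i$ has a utility function $u_i:2^M\to\R$, which is \emph{monotonic} if $u_i(S)\le u_i(T)$ whenever $S\subseteq T$.
We index the $k\ge2$ parts by $\Z_k$.
A \emph{partition} is a vector $x\in\Z_k^M$, and its part $a$ is $B_a(x)=\{j\in M: x_j=a\}$.
We write $\dist(x,y)$ for the number of items on which $x$ and $y$ differ.

\begin{definition}
A \emph{schedule with at most $h$ hand-overs} is a sequence of partitions $x^0,\dots,x^h$ such that $\dist(x^{s-1},x^s)\le1$ for $1\le s\le h$.
Given \emph{durations} $\lambda_0,\dots,\lambda_h\ge0$ that sum to~$1$, the utility of agent $i$ for part $a$ is
\[
U_i(a)=\sum_{s=0}^h\lambda_s\,u_i(B_a(x^s)).
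\]
The schedule and durations form a \emph{consensus $k$-splitting} if $U_i(a)=U_i(b)$ for all $i\in N$ and $a,b\in\Z_k$.
\end{definition}

For additive utilities, only the fraction of time that each item spends in each part matters, and an item shared by $r$ parts needs $r-1$ hand-overs.
The definition thus reduces to that of \citet{GoldbergHoIg20} with equal ratios.
If every agent values just one item and these items are distinct, then each of them must visit all parts, which takes $(k-1)n$ hand-overs.

Let $\sigma x=x-(1,\dots,1)$.
This rotates the parts, as $B_a(\sigma x)=B_{a+1}(x)$, and it preserves $\dist$.

\begin{definition}
A \emph{tour} is a right-continuous function $x:\R\to\Z_k^M$, with finitely many jumps in each bounded interval, such that $x(t+1)=\sigma x(t)$ for all $t$.
The number of hand-overs at time $t$ is $\dist(x(t^-),x(t))$.
The \emph{cost} of the tour is the total number of hand-overs in $[0,1)$.
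\end{definition}

A tour has period $k$, while its hand-over times have period $1$.
All parts can be read off from part $0$, since
\begin{equation}
\label{eq:shift}
B_a(x(t))=B_0(x(t+a)).
\end{equation}
Let $X_E$ be the set of tours of cost at most $E$, with the metric $\int_0^1\dist(x(t),y(t))\,dt$.

\begin{lemma}
\label{lem:connected}
For every integer $E>m$, the space $X_E$ is $(E-m-1)$-connected.
\end{lemma}

\begin{proof}
We identify a tour with its restriction to $[0,1)$, which is an arbitrary $m$-tuple of right-continuous step functions with values in $\Z_k$.
Let $Y_q$ be the set of tuples whose coordinates have at most $q$ jumps in $(0,1)$ in total.

The space $Y_q$ is a finite CW complex.
An open cell is specified by listing, for each item, the parts that it visits in order, with consecutive entries distinct.
The cell is parametrized by the lengths of the visits.
It is therefore a product of $m$ open simplices, and its dimension is the total number of jumps.
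On the boundary of the cell some visit has length zero, and there are fewer jumps.
In particular, $Y_q$ is the $q$-skeleton of $Y_{q'}$ for $q\le q'$.

The cost of a tour is its number of jumps in $(0,1)$ plus $\dist(x(1^-),\sigma x(0))$, and the latter term lies between $0$ and $m$.
The cost is constant on each open cell, and deleting a visit cannot increase it.
Hence $X_E$ is a subcomplex of $Y_E$ that contains $Y_{E-m}$.

Now take a map from the sphere $S^r$ to $X_E$, where $0\le r<E-m$.
By cellular approximation, we may assume that its image lies in $Y_r$.
For $s\in[0,1]$, overwrite each tuple by $(0,\dots,0)$ on $[0,s)$.
This is continuous in $s$ and in the tuple, and it adds at most $m$ jumps.
It therefore contracts $Y_r$ to a point inside $Y_{r+m}$.
By cellular approximation again, our map is null-homotopic inside the skeleton $Y_{r+1}$, and $Y_{r+1}\subseteq Y_{E-m}\subseteq X_E$.
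\end{proof}

For a prime $p$, we let $\Z_p$ act on $X_E$ by having its generator send $x(\cdot)$ to $x(\cdot+k/p)$.
This is an action by isometries, because tours have period $k$.
We use the following form of Dold's theorem.

\begin{theorem}[{\citealp{Dold83}; see \citealp[Theorem~6.2.6]{Matousek03}}]
\label{thm:dold}
There is no equivariant continuous map from an $r$-connected $\Z_p$-space to a sphere of dimension at most $r$ on which $\Z_p$ acts freely and orthogonally.
\end{theorem}

\begin{lemma}
\label{lem:zero}
Let $p$ be prime, and let $\Z_p$ act orthogonally on a real vector space $V$ of dimension $D\ge1$ with no nonzero fixed vector.
Then every equivariant continuous map $\Phi:X_{m+D}\to V$ has a zero.
\end{lemma}

\begin{proof}
Since $p$ is prime, the action on the unit sphere of $V$ is free.
If $\Phi$ had no zero, then $\Phi/\|\Phi\|$ would map the $(D-1)$-connected space $X_{m+D}$ equivariantly to this $(D-1)$-dimensional sphere, contradicting Theorem~\ref{thm:dold}.
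\end{proof}

We will mostly apply this lemma to Fourier coefficients.
For a function $g$ of period $k$, let
$\widehat g(\nu)=\frac1k\int_0^k g(t)e^{-2\pi\mathrm{i}\nu t/k}\,dt$.
By a \emph{signal} we mean a rule that assigns to each tour $x$ a real function $g^x$ of period $k$, such that shifting $x$ in time shifts $g^x$ by the same amount, and $x\mapsto g^x$ is continuous as a map into $L^1[0,k]$.
For instance, $g^x(t)=F(x(t))$ is a signal for any real function $F$ on partitions.

\begin{lemma}
\label{lem:gap}
Let $g_1,\dots,g_n$ be signals, and let $\Lambda$ be a finite nonempty set of positive integers.
There exists a tour $x$ of cost at most $m+2n|\Lambda|$ such that $\widehat{g_i^x}(\nu)=0$ for all $i\in N$ and $\nu\in\Lambda$.
\end{lemma}

\begin{proof}
Choose a prime $p>\max\Lambda$.
The coefficients in question define a continuous map into $\mathbb{C}^{n|\Lambda|}$.
The generator of $\Z_p$ multiplies each coefficient of frequency $\nu$ by $e^{2\pi\mathrm{i}\nu/p}\ne1$, so Lemma~\ref{lem:zero} applies.
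\end{proof}

Finally, we need to extract a schedule from a tour.
Suppose that an open time interval contains at most $h$ hand-overs.
Then the partitions visited during the interval all occur in one schedule with at most $h$ hand-overs: we perform simultaneous hand-overs one at a time, giving duration zero to the partitions inserted in this way.

\begin{lemma}
\label{lem:window}
If a tour has cost at most $E$, and $\ell>0$ satisfies $\ell E<h+1$ for an integer $h$, then some open interval of length $\ell$ contains at most $h$ hand-overs.
\end{lemma}

\begin{proof}
For uniformly random $t\in[0,1)$, the expected number of hand-overs in $(t,t+\ell)$ is $\ell$ times the cost.
\end{proof}

\section{Arbitrary Utilities}
\label{sec:arbitrary}

One can always reach a consensus by rotating the parts $k-1$ times, but this takes $(k-1)m$ hand-overs.
Our first theorem removes the dependence on $m$.
Its proof finds a tour along which the \emph{values} of the parts rotate quickly, even though the items move slowly.

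\begin{theorem}
\label{thm:exact}
For any $k\ge2$ and any $n$ agents with arbitrary utilities, there exists a consensus $k$-splitting with at most $k(k-1)n$ hand-overs.
\end{theorem}

\begin{proof}
Choose a prime $p>km$, so that $p$ is coprime to $k$.
Divide time into slots $[c/p,(c+1)/p)$ for $c\in\Z$.
For a tour $x$ and an agent $i$, define three functions of $c\in\Z_{kp}$:
\begin{align*}
A_i(c)&=\int_{c/p}^{(c+1)/p}u_i(B_0(x(t)))\,dt,\\
D_i(c)&=A_i(c)-\frac1k\sum_{a=0}^{k-1}A_i(c+ap),\\
\Phi_i(c)&=D_i(c)-\frac1p\sum_{b=0}^{p-1}D_i(c+bk).
\end{align*}
By \eqref{eq:shift}, the utility that agent $i$ collects from part $a$ during slot $c$ is $A_i(c+ap)$.
Thus $D_i(c+ap)$ is the amount by which this exceeds her average over the $k$ parts in that slot.

Each $\Phi_i$ belongs to the space $W$ of functions $f:\Z_{kp}\to\R$ that satisfy
\[
\sum_{a=0}^{k-1}f(c+ap)=0\quad\text{and}\quad\sum_{b=0}^{p-1}f(c+bk)=0\qquad\text{for all }c.
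\]
Under the isomorphism $\Z_{kp}\cong\Z_k\times\Z_p$, these are the $k\times p$ matrices with zero row and column sums, so $\dim W=(k-1)(p-1)$.
Shifting the tour by $k/p$ replaces $\Phi_i(c)$ by $\Phi_i(c+k)$, and the second condition shows that this operation fixes no nonzero element of $W$.
Lemma~\ref{lem:zero} therefore gives a tour of cost at most
\[
E=m+n(k-1)(p-1)
\]
for which $\Phi_1=\dots=\Phi_n=0$.

For this tour, $D_i(c)$ depends only on $c$ modulo $k$.
We also have $\sum_{a=0}^{k-1}D_i(c+ap)=0$, and the numbers $c+ap$ run through all residues modulo $k$.
It follows that $D_i$ sums to zero over any $k$ consecutive integers.
In particular,
\[
\sum_{c=c_0}^{c_0+k-1}D_i(c+ap)=0\qquad\text{for all }c_0\in\Z,\ a\in\Z_k,\ i\in N.
\]
In other words, during any $k$ consecutive slots, each agent collects the same utility from every part.

It remains to choose $c_0$.
The $p$ intervals $(c_0/p,(c_0+k)/p)$ with $0\le c_0<p$ cover each point of $\R/\Z$ at most $k$ times.
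Hence one of them contains at most
\[
\frac{kE}{p}<k(k-1)n+\frac{km}{p}<k(k-1)n+1
\]
hand-overs.
The restriction of the tour to this interval, with time rescaled, is the desired consensus $k$-splitting.
\end{proof}

The proof never uses the fact that the value of a part depends only on its own contents.
It applies equally to utilities of the form $F_i(\sigma^a x)$, where $F_i$ is any function on partitions.

If a small error is acceptable, the dependence on $k$ can be made linear.

\begin{theorem}
\label{thm:approx}
Suppose that all utilities lie in $[0,1]$.
Let $\varepsilon\in(0,1)$ and $r=\lceil\log_6(8/\varepsilon)\rceil$.
There exist a schedule with at most $8knr$ hand-overs and durations such that $|U_i(a)-U_i(b)|\le\varepsilon$ for all $i\in N$ and $a,b\in\Z_k$.
\end{theorem}

\begin{proof}
Fix an integer $R>4km$.
Apply Lemma~\ref{lem:gap} to the signals $f_i(t)=u_i(B_0(x(t)))$ with $\Lambda=\{1,\dots,rR\}$.
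We obtain a tour of cost at most $m+2nrR$.
By Lemma~\ref{lem:window}, some interval $I$ of length $4k/R$ contains at most $8knr$ hand-overs.
After shifting the tour, we may assume that $I$ is centered at $0$.

Consider the Fej\'er kernel $K(z)=\bigl(\sin(\pi Rz)/(R\sin\pi z)\bigr)^2$, a trigonometric polynomial of period $1$ and degree $R-1$.
Draw $t\in[-k/2,k/2]$ with density proportional to $K(t/k)^r$.
This density has degree less than $rR$, so the expectation of $f_i(t+a)$ equals $\widehat{f_i}(0)$ for every $a$.

We have $K(z)\ge4/\pi^2$ for $|z|\le1/(2R)$, and $K(z)\le(2Rz)^{-2}$ for $|z|\le1/2$.
Therefore
\[
\Pr[t\notin I]\le\frac{2\int_{2/R}^\infty(2Rz)^{-2r}\,dz}{R^{-1}(4/\pi^2)^r}\le4\left(\frac{\pi^2}{64}\right)^r\le4\cdot6^{-r}\le\frac\varepsilon2.
\]
Conditioning on $t\in I$ thus changes each of the expectations by at most $\varepsilon/2$.
By \eqref{eq:shift}, the conditional distribution of $x(t)$ provides the required durations.
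\end{proof}

\section{Monotonic Utilities}
\label{sec:monotonic}

We now seek a single partition of indivisible items, in place of an average over partitions.
The following notion extends discrete consensus halving \citep{GoldbergHoIg20} to $k$ parts.

\begin{definition}
A \emph{discrete consensus $k$-splitting} is a partition of $M$ into a \emph{reserve} $C$ and parts $M_a$, $a\in\Z_k$, such that $u_i(M_a\cup C)\ge u_i(M_b)$ for all $i\in N$ and $a,b\in\Z_k$.
\end{definition}

We will bound the size of the reserve by working with signals that record only comparisons.
Such signals are bounded, and a bounded function without low frequencies cannot remain at an extreme value for long.

\begin{lemma}
\label{lem:markov}
Let $g:\R\to[0,1]$ be measurable, with period $k$ and mean $\mu\in(0,1)$.
Suppose that $\widehat g(\nu)=0$ for $1\le\nu<L$.
Then there is no interval of length greater than $(1-\mu)k/L$ on which $g$ vanishes almost everywhere.
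\end{lemma}

\begin{proof}
Suppose that $I$ is such an interval, and let $J$ be a closed interval of length $(1-\mu)k/L$ in the interior of $I$.
Let $w$ be the function of period $k/L$ that equals $0$ on $J+(k/L)\Z$ and $1$ elsewhere.
It has mean $\mu$, and $\widehat w(\nu)=0$ for $1\le\nu<L$.
Hence $w-g$ is orthogonal to every trigonometric polynomial of period $k$ and degree less than $L$.

Modulo $k$, the function $w$ has $2L$ jumps.
Let $t_1,\dots,t_{2L-2}$ be those other than the endpoints of $J$, and define
\[
q(t)=\pm\prod_{r=1}^{2L-2}\sin\frac{\pi(t-t_r)}{k},
\]
with the sign chosen so that $q>0$ on $J$.
This is a trigonometric polynomial of period $k$ and degree $L-1$, and it changes sign exactly at the points $t_r$.
Outside $J+k\Z$, it is therefore nonnegative where $w=1$ and nonpositive where $w=0$.
On $J$ we have $w=g=0$ almost everywhere.
Consequently $q\cdot(w-g)\ge0$ almost everywhere.
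Just outside $J$ we have $w=1$, $g=0$ and $q>0$, so $\int_0^kq\cdot(w-g)>0$.
This contradicts orthogonality.
\end{proof}

The next theorem holds for arbitrary utilities; monotonicity enters only in its corollary.

\begin{theorem}
\label{thm:level}
For any $k\ge2$ and any $n$ agents, there exist a schedule $x^0,\dots,x^{kn}$ with at most $kn$ hand-overs and numbers $\tau_1,\dots,\tau_n$ such that
\[
\min_s u_i(B_a(x^s))\le\tau_i\le\max_s u_i(B_a(x^s))\qquad\text{for all }i\in N\text{ and }a\in\Z_k.
\]
\end{theorem}

\begin{proof}
The idea is to let $\tau_i$ be the median utility of part $0$ over an entire tour, and to force this utility to cross its median in every short interval.

Fix an agent $i$ and a tour $x$, and let $f_i(t)=u_i(B_0(x(t)))$.
For each value $v$ in the finite range of $u_i$, let $P_v\subseteq[0,1]$ be the interval whose endpoints are the fractions of $[0,k]$ on which $f_i<v$ and on which $f_i\le v$.
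These intervals tile $[0,1]$.
Writing $|\cdot|$ for length, define
\[
g_i^x(t)=\frac{|P_v\cap[1/2,1]|}{|P_v|},\qquad\text{where }v=f_i(t).
\]
The denominator is positive for every value that $f_i$ attains, and $g_i^x$ has mean exactly $1/2$.
Let $\tau_i$ be a value with $1/2\in P_{\tau_i}$.
Then
\begin{equation}
\label{eq:median}
g_i^x(t)>0\ \Rightarrow\ f_i(t)\ge\tau_i,\qquad\qquad g_i^x(t)<1\ \Rightarrow\ f_i(t)\le\tau_i.
\end{equation}

We claim that $g_i$ is a signal.
It commutes with time shifts because the intervals $P_v$ are invariant under them.
For continuity, write $g_i^x$ as the sum over $v$ of the above ratio times the indicator function of $\{t:f_i(t)=v\}$.
The indicators, as elements of $L^1[0,k]$, and the endpoints of $P_v$ depend continuously on $x$.
Hence a term is continuous at any tour with $|P_v|>0$.
It is also continuous at any tour with $|P_v|=0$, since its norm is always at most $k|P_v|$.

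Fix an integer $L>km$.
By Lemma~\ref{lem:gap}, there is a tour $x$ of cost at most $E=m+2n(L-1)$ with $\widehat{g_i^x}(\nu)=0$ for all $i\in N$ and $1\le\nu<L$.
Since
\[
\frac{k}{2L}\cdot E<kn+\frac{km}{2L}<kn+1,
\]
Lemma~\ref{lem:window} yields an open interval $I$ of length slightly greater than $k/(2L)$ that contains at most $kn$ hand-overs.
Apply Lemma~\ref{lem:markov}, with $\mu=1/2$, to both $g_i^x$ and $1-g_i^x$.
It shows that each interval $I+a$ contains a time at which $g_i^x>0$ and a time at which $g_i^x<1$.
By \eqref{eq:shift} and \eqref{eq:median}, the utility of agent $i$ for part $a$ is at least $\tau_i$ at some time in $I$, and at most $\tau_i$ at some time in $I$.
\end{proof}

\begin{corollary}
\label{cor:discrete}
For any $k\ge2$ and any $n$ agents with monotonic utilities, there exists a discrete consensus $k$-splitting whose reserve contains at most $kn$ items.
\end{corollary}

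\begin{proof}
Take the schedule from Theorem~\ref{thm:level}.
Let $C$ consist of the items that are handed over, and let $M_a=B_a(x^0)\setminus C$.
Then $|C|\le kn$, and $M_a\subseteq B_a(x^s)\subseteq M_a\cup C$ for all $a$ and $s$.
By monotonicity, $u_i(M_a\cup C)\ge\tau_i\ge u_i(M_b)$ for all $i$, $a$ and $b$.
\end{proof}

The number of hand-overs in Theorem~\ref{thm:level} cannot be reduced below $\lfloor k/2\rfloor n$.
To see this, give each agent $\lfloor k/2\rfloor$ items that only she values, with additive utility $1$ each.
If $\tau_i<1$, then every part must at some time contain none of the items of agent $i$, so all of these items are handed over.
If $\tau_i\ge1$, then every part must at some time contain one of them, which takes at least $k-\lfloor k/2\rfloor$ hand-overs.
We do not claim a comparable lower bound for the size of the reserve.

The same method lets each part take a turn as each agent's favorite.

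\begin{theorem}
\label{thm:favorite}
For any $k\ge2$ and any $n$ agents, there exists a schedule with at most $\lfloor2(k-1)^2n/k\rfloor$ hand-overs such that, for all $i\in N$ and $a\in\Z_k$, some partition $x^s$ in the schedule satisfies
\[
u_i(B_a(x^s))=\max_{b\in\Z_k}u_i(B_b(x^s)).
\]
\end{theorem}

\begin{proof}
For each agent $i$ and partition $y$, choose a most valuable part $\varphi_i(y)\in\Z_k$ in such a way that $\varphi_i(\sigma y)=\varphi_i(y)-1$.
This is possible because every orbit of $\sigma$ has size $k$, so we may choose freely at one partition in each orbit.
Let $g_i^x(t)$ be $1$ if $\varphi_i(x(t))=0$, and $0$ otherwise.
Then $g_i^x(t+a)=1$ exactly when $\varphi_i(x(t))=a$, and hence $\sum_{a=0}^{k-1}g_i^x(t+a)=1$.
It follows that $g_i^x$ has mean $1/k$, and that its Fourier coefficients vanish at all positive multiples of $k$.

Fix an integer $R>km$, and let $L=kR$.
Let $\Lambda$ consist of the $(k-1)R$ positive integers below $L$ that are not multiples of $k$.
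Lemma~\ref{lem:gap} gives a tour of cost at most $E=m+2n(k-1)R$ with $\widehat{g_i^x}(\nu)=0$ for all $i\in N$ and $1\le\nu<L$.
By Lemma~\ref{lem:markov}, each $g_i^x$ takes the value $1$ in every interval of length greater than $(k-1)/(kR)$.
Moreover,
\[
\frac{k-1}{kR}\cdot E<\frac{2(k-1)^2n}{k}+\frac1k\le\left\lfloor\frac{2(k-1)^2n}{k}\right\rfloor+1.
\]
By Lemma~\ref{lem:window}, some open interval $I$ of length greater than $(k-1)/(kR)$ contains at most the stated number of hand-overs.
For all $i$ and $a$, the function $g_i^x$ takes the value $1$ in $I+a$, which means that $\varphi_i(x(t))=a$ for some $t\in I$.
\end{proof}

When each agent values a single item of her own, this conclusion requires $(k-1)n$ hand-overs.
Theorem~\ref{thm:favorite} is therefore within a factor of two of optimal for every $k$, and optimal for $k=2$.
In the latter case and for monotonic utilities, adding the items handed over to the smaller of the two remaining parts gives a set of at most $\lfloor(m+n)/2\rfloor$ items that every agent weakly prefers to its complement.
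This recovers the bound on agreeable sets due to \citet{ManurangsiSu19}.

\section{Unequal Ratios}
\label{sec:ratios}

\citet{GoldbergHoIg20} posed their question for ratios $\alpha_1,\dots,\alpha_k>0$ that sum to $1$, and for utilities defined on \emph{fractional sets} $z\in[0,1]^M$.
In their setting, one seeks fractional sets $z^1,\dots,z^k$ that sum to the all-ones vector, such that $u_i(z^a)/\alpha_a$ is independent of $a$ for every agent $i$.
An item is \emph{cut} if it has a positive fraction in more than one set.
The next example explains why we have restricted attention to equal ratios.

\begin{proposition}
\label{prop:ratios}
Suppose that $\alpha_1>\alpha_2$.
For every $m$, there are two agents with continuous monotonic utilities for whom a consensus $k$-splitting with ratios $\alpha_1,\dots,\alpha_k$ exists, but every such splitting cuts at least $\alpha_1m$ items.
\end{proposition}

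\begin{proof}
Let $u_1(z)=\max_jz_j$ and $u_2(z)=\sum_jz_j$.
Dividing every item in the given ratios yields a solution.
In any solution, the first agent's condition implies that
\[
\max_jz^2_j=\frac{\alpha_2}{\alpha_1}\max_jz^1_j\le\frac{\alpha_2}{\alpha_1}<1,
\]
while the second agent's condition implies that $\sum_jz^2_j=\alpha_2m$.
Thus at least $\alpha_1m$ items have a positive fraction in $z^2$, and none of them lies entirely in $z^2$.
\end{proof}

The example carries over to schedules, with $u_1(S)=\min\{1,|S|\}$ and $u_2(S)=|S|$.
Indeed, the second part can be nonempty for at most an $\alpha_2/\alpha_1$ fraction of the time, yet it must contain $\alpha_2m$ items on average.

\section{Conclusion}

We have shown that a set of items can be split into any number of equal parts, for agents with non-additive utilities, while sharing or setting aside a number of items that depends only on $n$ and $k$.
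The restriction to prime powers is avoided by taking the symmetry from time instead of from the parts.
For unequal ratios, no such bound is possible.

The main question that we leave open is whether $(k-1)n$ hand-overs always suffice for an exact consensus.
Theorem~\ref{thm:exact} is a factor of $k$ away from this number, and even a bound of $O(kn)$ would be interesting.
Our arguments also do not address exact splittings into equal parts for arbitrary utilities on fractional sets.
Finally, our tours move through all $k^m$ partitions, so they do not lead to the brute-force algorithms that a linear order provides for a constant number of agents.
It would be good to know whether the splitting in Corollary~\ref{cor:discrete} can be found in polynomial time when, say, $k=6$ and $n=2$.

\begin{thebibliography}{99}

\bibitem[Alon(1987)]{Alon87}
N.~Alon.
Splitting necklaces.
\emph{Advances in Mathematics}, 63(3):247--253, 1987.

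\bibitem[Avvakumov and Karasev(2023)]{AvvakumovKa23}
S.~Avvakumov and R.~Karasev.
Equipartition of a segment.
\emph{Mathematics of Operations Research}, 48(1), 2023.

\bibitem[Basu and Ghosh(2015)]{BasuGh15}
S.~Basu and S.~Ghosh.
Equivariant maps related to the topological Tverberg conjecture.
arXiv:1510.01470, 2015.

\bibitem[Dold(1983)]{Dold83}
A.~Dold.
Simple proofs of some Borsuk--Ulam results.
\emph{Contemporary Mathematics}, 19:65--69, 1983.

\bibitem[Dupr\'e la Tour and Fujii(2025)]{DuprelatourFu25}
M.~Dupr\'e la Tour and K.~Fujii.
Discrepancy and fair division for non-additive valuations.
arXiv:2509.16802, 2025.

\bibitem[Dupr\'e la Tour and Igarashi(2026)]{DuprelatourIg26}
M.~Dupr\'e la Tour and A.~Igarashi.
From cake-cutting and necklace-splitting to fair division of indivisible items.
arXiv:2608.04340, 2026.

\bibitem[Filos-Ratsikas et~al.(2021)]{FilosratsikasHoSo21}
A.~Filos-Ratsikas, A.~Hollender, K.~Sotiraki, and M.~Zampetakis.
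A topological characterization of modulo-$p$ arguments and implications for necklace splitting.
In \emph{Proceedings of SODA}, pages 2615--2634, 2021.

\bibitem[Frick and Sober\'on(2020)]{FrickSo20}
F.~Frick and P.~Sober\'on.
The topological Tverberg problem beyond prime powers.
arXiv:2005.05251, 2020.

\bibitem[Goldberg et~al.(2020)]{GoldbergHoIg20}
P.~W. Goldberg, A.~Hollender, A.~Igarashi, P.~Manurangsi, and W.~Suksompong.
Consensus halving for sets of items.
arXiv preprint, July 2020.

\bibitem[Hollender et~al.(2025)]{HollenderMaMe25}
A.~Hollender, P.~Manurangsi, R.~Meka, and W.~Suksompong.
Discrepancy beyond additive functions with applications to fair division.
arXiv:2509.09252, 2025.

\bibitem[Joji\'c et~al.(2021)]{JojicPaZi21}
D.~Joji\'c, G.~Panina, and R.~\v{Z}ivaljevi\'c.
Splitting necklaces, with constraints.
\emph{SIAM Journal on Discrete Mathematics}, 35(2):1268--1286, 2021.

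\bibitem[Krein and Nudel'man(1977)]{KreinNu77}
M.~G. Krein and A.~A. Nudel'man.
\emph{The Markov Moment Problem and Extremal Problems}.
American Mathematical Society, 1977.

\bibitem[Manurangsi and Suksompong(2019)]{ManurangsiSu19}
P.~Manurangsi and W.~Suksompong.
Computing a small agreeable set of indivisible items.
\emph{Artificial Intelligence}, 268:96--114, 2019.

\bibitem[Matou\v{s}ek(2003)]{Matousek03}
J.~Matou\v{s}ek.
\emph{Using the Borsuk--Ulam Theorem}.
Springer, 2003.

\bibitem[\"Ozaydin(1987)]{Ozaydin87}
M.~\"Ozaydin.
Equivariant maps for the symmetric group.
Unpublished manuscript, 1987.

\bibitem[Schultz(2009)]{Schultz09}
C.~Schultz.
Graph colorings, spaces of edges and spaces of circuits.
\emph{Advances in Mathematics}, 221(6):1733--1756, 2009.

\bibitem[Simmons and Su(2003)]{SimmonsSu03}
F.~W. Simmons and F.~E. Su.
Consensus-halving via theorems of Borsuk--Ulam and Tucker.
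\emph{Mathematical Social Sciences}, 45(1):15--25, 2003.

\end{thebibliography}

\end{document}
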